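# Finitistic and global dimensions of tiled orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be any discrete valuation ring, with field of fractions $K$. We construct a tiled $R$-order of infinite finitistic dimension. We also show that the largest finite global dimension of a tiled order in $M_n(K)$, which Tarsy conjectured to be $n-1$, eventually exceeds every fixed tower of exponentials in $n$. All our orders have exponents $0$, $1$ and $2$ only. The proofs compute projective dimensions as distances in a forest, in a way that resembles a recent method for Nakayama algebras, but the vertices of our forests are local systems on a finite poset.

## 1. Introduction

Let $R$ be a discrete valuation ring with uniformizer $\pi$, residue field $k$ and field of fractions $K$. In 1970, Tarsy [Ta] conjectured that an $R$-order in $M_n(K)$ of finite global dimension has global dimension at most $n-1$. Much of the later work concerns *tiled orders*, that is, subrings
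$$\Lambda=(\pi^{m_{uv}}R)\subseteq M_n(K),\qquad m_{uu}=0,\quad m_{uw}\le m_{uv}+m_{vw}.$$
Two basic problems about these rings have remained open. The first is whether their finitistic dimension is always finite; see [KK, GH] and the survey [ZH]. The second is how fast their finite global dimensions can grow with $n$.

Our first main result answers the first question.

**Theorem A** (Section 4.1). *For every $R$ there are an integer $n$ and a basic tiled order $\pi^2M_n(R)\subseteq\Lambda\subseteq M_n(R)$ with $\operatorname{findim}\Lambda=\infty$.*

A finite-dimensional complex algebra of infinite finitistic dimension was recently announced by OpenAI [OAI]. That does not decide the question for tiled orders, which are determined by an integer matrix and have no structure constants to choose. This rigidity is still visible after reduction modulo $\pi$:

**Corollary B** (Section 4.1). *Over every field there is a finite-dimensional algebra of infinite finitistic dimension all of whose Cartan numbers equal $1$.*

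For the second problem, let $g_R(n)$ be the largest finite global dimension of a tiled order in $M_n(K)$. This number exists by a theorem of Jategaonkar [J2]. Tarsy's bound holds for triangular tiled orders [J1] and for those with exponents $0$ and $1$ [KK]. Fujita [F1] disproved it by showing $g_R(n)\ge n$ for $n\ge6$. Jansen and Odenthal [JO] obtained $g_R(n)\ge 2n-8$ for even $n\geq 8$; see also [F2, Ru]. To our knowledge, all previous lower bounds are linear in $n$.

Put $\operatorname{tow}(0)=0$ and $\operatorname{tow}(r+1)=2^{\operatorname{tow}(r)}$. Our second main result is:

**Theorem C** (Section 4.2). *There is an absolute constant $c$ with the following property. For every $R$, every $r\ge1$ and every $n\ge c^r$, some tiled order $\pi^2M_n(R)\subseteq\Lambda\subseteq M_n(R)$ satisfies*
$$\operatorname{tow}(r)\le\operatorname{gldim}\Lambda<\infty .$$
*In particular, $g_R(n)$ eventually exceeds every fixed tower of exponentials in $n$.*

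Our distance formula (Theorem 3.9) has a parallel in the work of Giatagantzidis, Hartung, Jain, Marczinzik, Rubey and Schmitz [GHJ+] on Nakayama algebras. They replace coresolutions by the iteration of one function, unroll that function into a forest, and read off homological dimensions as distances. The finitistic dimension is then governed by the height of the forest. Their results apply directly to tiled orders made of two chains (Example 2.4), where the forest has fewer than $n$ vertices per period. Our construction has finite posets where a cyclic Nakayama algebra has vertices. Our forest lives on local systems, and its height is not limited by $n$.

Several ingredients are borrowed. The description of tiled orders by infinite posets goes back to Zavadskij and Kirichenko, and Rump [Ru] related it to cell complexes. The group in Section 4.1 is modelled on that of Abels [Ab]. For Theorem A we move central idempotents by a group endomorphism, lift through a Verdier quotient, and form a trivial extension. We understand this mechanism to be the one behind [OAI] and claim no originality for it, although no statement of [OAI] is used. What is new here is the passage from functors to tiled orders (Proposition 3.5 and Theorem 3.6) and the counter in Section 4.2.

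The paper is organized as follows. Section 2 collects preliminaries. In Section 3 we introduce tileable functors, turn them into tiled orders, and prove the distance formula. Section 4 contains the proofs of the main results, and Section 5 lists some remaining questions.

## 2. Preliminaries

Modules are finitely generated right modules unless stated otherwise. Complexes are graded homologically. We fix a prime $q\in\{2,3\}$ that is invertible in $k$.

### 2.1. Homological dimensions

The *finitistic dimension* $\operatorname{findim}\Lambda$ is the supremum of the finite projective dimensions of $\Lambda$-modules. The next two lemmas are known (compare [APT] and [MY]), and we include their short proofs.

**Lemma 2.1.** *Let $e$ be an idempotent of a noetherian ring $\Lambda$ such that $I=\Lambda e\Lambda$ is a projective right module. Put $A=\Lambda/I$. Then:*

1. *$\operatorname{pdim}_AX\le\operatorname{pdim}_\Lambda X\le\operatorname{pdim}_AX+1$ for every $A$-module $X$.*
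2. *$\operatorname{gldim}\Lambda\le\operatorname{gldim}A+\operatorname{gldim}e\Lambda e+2$.*

*Proof.* (1) The second inequality follows from $\operatorname{pdim}_\Lambda A\le1$. For an $A$-module $Y$ we have $\operatorname{Hom}_\Lambda(I,Y)=0$, because $I=I^2$. Hence $\operatorname{Ext}^{>0}_\Lambda(A,Y)=0$, and so $\operatorname{Ext}^*_A(X,Y)=\operatorname{Ext}^*_\Lambda(X,Y)$. This gives the first inequality.

(2) We may assume $d=\operatorname{gldim}e\Lambda e<\infty$. For a $\Lambda$-module $X$, choose a projective resolution $Q\to Xe$ of length at most $d$. The cone of $Q\otimes_{e\Lambda e}e\Lambda\to X$ has homology in degrees $0,\dots,d+1$, and this homology is annihilated by $e$. Now apply (1). ∎

**Lemma 2.2.** *Let $B$ be a finite-dimensional algebra of finite global dimension, $M$ a finite-dimensional bimodule, and $A=B\ltimes M$ the trivial extension. Write $M^j$ for the $j$-th derived tensor power of $M$ over $B$. For a nonzero $B$-module $X$ put*
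$$t(X)=\sup\{i+j\mid H_i(X\otimes^{\mathbf L}_BM^j)\ne0\}.$$
*Then $t(X)\le\operatorname{pdim}_AX\le t(X)+\operatorname{gldim}B$.*

*Proof.* Grade $A$ by placing $M$ in degree $1$, and put $\Theta=-\otimes_A^{\mathbf L}B$. A bounded complex $Y$ of projective $B$-modules gives an exact sequence of complexes of graded $A$-modules
$$0\to Y\otimes_BM\to Y\otimes_BA\to Y\to0.$$
We obtain a triangle $\Theta(Y\otimes_BM)\to Y\to\Theta Y\to$. Its first map is zero, since the source lies in positive internal degrees and the target in degree $0$. Thus $\Theta Y\cong Y\oplus\Theta(Y\otimes_BM)[1]$. Iterating,
$$\operatorname{Tor}^A_m(X,B)\cong\bigoplus_{i+j=m}H_i(X\otimes_B^{\mathbf L}M^j).$$
This proves the lower bound. The upper bound holds because $X\otimes_A^{\mathbf L}S\cong\Theta X\otimes_B^{\mathbf L}S$ for every simple left $A$-module $S$. ∎

### 2.2. Tiled orders

A *periodic poset* is a poset $\mathcal P$ with an automorphism $\tau$ such that:

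- $\tau$ has finitely many orbits;
- $x<\tau x$ for all $x$;
- for all $x,y$ there is an integer $m$ with $x\le\tau^my$.

Choose representatives of the orbits. For two representatives $u,v$ put
$$m_{uv}=\min\{m\mid u\le\tau^mv\}.$$
These exponents define a tiled order $\Lambda(\mathcal P)$. It is basic, since $m_{uv}+m_{vu}>0$ for $u\ne v$.

For $x=\tau^au\le y=\tau^bv$ write $[x,y]=\pi^{b-a}e_{uv}$, where $e_{uv}$ is a matrix unit. These elements span $\Lambda(\mathcal P)$ over $R$, and $[x,y][y,z]=[x,z]$.

**Lemma 2.3.** *Let $\mathcal H\subseteq\mathcal P$ be a union of orbits. Suppose that for each $x\in\mathcal P$ the set $\{h\in\mathcal H\mid x\le h\}$ has a least element $x^+$. Let $e\in\Lambda=\Lambda(\mathcal P)$ be the sum of the $e_{uu}$ with $u\in\mathcal H$. Then $e\Lambda e=\Lambda(\mathcal H)$. Moreover, $\Lambda e\Lambda$ is a projective right module, spanned by the $[x,y]$ with $x^+\le y$.*

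*Proof.* The first claim is clear. For a representative $u$, the definition of $u^+$ gives $e_{uu}\Lambda e=[u,u^+]\Lambda e$. Hence $e_{uu}\Lambda e\Lambda=[u,u^+]\Lambda$. This module is isomorphic to the row of $\Lambda$ indexed by the orbit of $u^+$. ∎

**Example 2.4.** Let $R=k[[\pi]]$, and let $\mathcal P$ be the disjoint union of two $\tau$-stable chains. Lemma 2.3 applies to either chain. The order of a chain is hereditary, so $A=\Lambda/\Lambda e\Lambda$ is a product of Nakayama algebras. Suppose that $A$ is connected and not semisimple. By Lemma 2.1 and [GHJ+, Sections 3.3 and 3.4], $\operatorname{gldim}\Lambda$ is finite exactly when the coresolution forest of $A$ is connected. In that case it differs by at most $3$ from twice the height of the forest.

### 2.3. Homological algebra of finite posets

For a finite poset $P$, let $kP$ be its incidence algebra and $|P|$ its order complex. We identify $kP$-modules with covariant functors from $P$ to finite-dimensional vector spaces, and put $\mathsf D(P)=D^b(\operatorname{mod}kP)$. The algebra $kP$ has finite global dimension. External tensor products over $k$ are denoted by $\boxtimes$.

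A down-set $D\subseteq P$ defines a left module $kD$, with value $k$ on $D$ and $0$ elsewhere. Its bar resolution gives
$$X\otimes^{\mathbf L}_{kP}kD\cong C_*(D;X),\qquad C_j(D;X)=\bigoplus_{p_0<\dots<p_j\text{ in }D}X(p_0),\tag{2.1}$$
naturally in $X$ and $D$.

A *local system* on $P$ is a module all of whose structure maps are invertible. Local systems are closed under kernels, cokernels and extensions. For connected $P$ they are the finite-dimensional representations of $\pi_1|P|$. For a local system, (2.1) computes homology with local coefficients.

## 3. Projective dimensions via resolution forests

### 3.1. Tileable functors

**Definition 3.1.** A *tile* from $P$ to $P'$ is a pair $U'\subseteq U$ of up-sets of $P^{\mathrm{op}}\times P'$. It defines the $kP$-$kP'$-bimodule $kU/kU'$ with basis $U\setminus U'$, and hence the functor
$$-\otimes^{\mathbf L}_{kP}kU/kU'\colon\mathsf D(P)\to\mathsf D(P').$$
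A functor is *tileable* if it is isomorphic to a finite composite of such functors. An object of $\mathsf D(P)$ is *tileable* if it is the image of $k$ under a tileable functor $\mathsf D(\mathrm{pt})\to\mathsf D(P)$.

An order-preserving map $f\colon P\to P'$ gives two tiles with $U'=\emptyset$. The set $\{(p',p)\mid p'\le f(p)\}$ defines the pullback $f^*$. The set $\{(p,p')\mid f(p)\le p'\}$ defines its left adjoint $f_!$. By (2.1),
$$(f_!X)(p')=C_*\bigl(f^{-1}(P'_{\le p'});X\bigr).\tag{3.1}$$
In particular, the identity is given by a tile, so composites can be padded to any greater length.

**Lemma 3.2.** *External tensor products and finite direct sums of tileable functors are tileable.*

*Proof.* Pad the composites to the same length. The tensor product of the bimodules of $U'\subseteq U$ and $V'\subseteq V$ belongs to the tile
$$(U'\times V)\cup(U\times V')\subseteq U\times V.$$
For direct sums use $F\oplus F'=\nabla_!(F\sqcup F')\nabla^*$, where $\nabla$ denotes the fold maps. ∎

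**Lemma 3.3.** *For every continuous map $g\colon|P|\to|P'|$ there is a tileable functor $\mathsf D(P')\to\mathsf D(P)$ that sends each local system $V$ to $g^*V$.*

*Proof.* Let $\operatorname{sd}P$ be the poset of nonempty chains in $P$. Let $\mu\colon\operatorname{sd}P\to P$ send a chain to its maximum. The poset $\mu^{-1}(P_{\le p})=\operatorname{sd}(P_{\le p})$ is contractible, so $\mu_!\mu^*V\cong V$ for local systems by (3.1).

By simplicial approximation there are an integer $m$ and an order-preserving map $f\colon\operatorname{sd}^mP\to P'$ with $|f|$ homotopic to $g\circ|\mu^m|$. Then $(\mu^m)_!f^*$ is the required functor. ∎

**Lemma 3.4.** *Let $\Delta'_p\subseteq\Delta_p$, for $p\in P$, be subcomplexes of a finite simplicial complex $\Delta$, both increasing with $p$. Then the object $p\mapsto C_*(\Delta_p,\Delta'_p;k)$ of $\mathsf D(P)$ is tileable.*

*Proof.* Pull $k$ back to the face poset of $\Delta$. Then apply the tile with $U=\{(s,p)\mid s\in\Delta_p\}$ and $U'=\{(s,p)\mid s\in\Delta'_p\}$. By (2.1), the result is the relative chain complex of the barycentric subdivisions. ∎

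Thus tiles produce bimodules of topological origin. To obtain a large supply in every characteristic, we use the basic formalism of stable ∞-categories [Lu, Chapter 1]. Let $\mathcal C$ be the smallest stable subcategory of spectra that contains the localized sphere spectrum $\mathbb S[1/q]$. Put $\mathcal C(P)=\operatorname{Fun}(P,\mathcal C)$. Its homotopy category is triangulated and $\mathbb Z[1/q]$-linear. Taking chains with coefficients in $k$ is an exact functor $C\colon\mathcal C(P)\to\mathsf D(P)$.

**Proposition 3.5.** *For every $X\in\mathcal C(P^{\mathrm{op}}\times P')$ there is $a\ge0$ such that $-\otimes^{\mathbf L}_{kP}C(X)[a]$ is tileable.*

*Proof.* Put $Q=P^{\mathrm{op}}\times P'$. For $s\in Q$ let $\Pi_s$ be the free diagram at $s$, with value $\mathbb S[1/q]$ on $Q_{\ge s}$ and $0$ elsewhere. Working upwards along a linear extension of $Q$, we see that $X$ has a finite filtration whose factors are shifts of the $\Pi_s$. So $X$ is obtained from $0$ by repeatedly passing from a diagram $Y$ to the cofibre of a map $\Pi_s[d]\to Y$.

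We claim that each such $Y$ has a shift $Y[a]$, with $a\ge0$, of the form $s\mapsto(\Sigma^\infty\Delta_s)[1/q]$. Here the $\Delta_s$ are increasing pointed subcomplexes of a finite simplicial complex.

The claim holds for $Y=0$. Suppose it holds for $Y$. A map $\Pi_s[d]\to Y$ is an element of the localized stable homotopy group $\pi^{\mathrm{st}}_{d+a}(\Delta_s)[1/q]$. Multiplying it by a power of $q$ does not change its cofibre. After suspending all the complexes and increasing $a$, we may therefore represent it by a pointed simplicial map from a triangulated sphere to $\Delta_s$. Attach a simplicial mapping cone along this map to all $\Delta_{s'}$ with $s'\ge s$. The new diagram realizes the cofibre, which proves the claim.

By Lemma 3.4, some $C(X)[a]$ is a tileable object. The down-set $\{(p,p')\mid p\le p'\}$ of $P\times P^{\mathrm{op}}$ is a tile from $P\times P^{\mathrm{op}}$ to a point. Its functor $\operatorname{ev}$ is the derived tensor product with the diagonal bimodule $kP$. Hence
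$$V\otimes^{\mathbf L}_{kP}C(X)[a]\cong(\operatorname{ev}\boxtimes\operatorname{id})\bigl(V\boxtimes C(X)[a]\bigr),$$
and Lemma 3.2 finishes the proof. ∎

### 3.2. From tileable functors to tiled orders

**Theorem 3.6.** *Let $F\colon\mathsf D(P)\to\mathsf D(P)$ be the composite of tiles $U_i'\subseteq U_i$ from $P_i$ to $P_{i+1}$, for $0\le i<\ell$, where $\ell\ge2$ and $P_0=P_\ell=P$. Put $n=\ell+3\sum_{i<\ell}\#P_i$. Then there are a constant $\beta$ and a basic tiled order $\pi^2M_n(R)\subseteq\Lambda\subseteq M_n(R)$, having $kP$ as a factor ring, such that:*

1. *Every nonzero $kP$-module $X$ satisfies $t_F(X)\le\operatorname{pdim}_\Lambda X\le t_F(X)+\beta$, where*
$$t_F(X)=\sup\{i+\ell d\mid H_i(F^dX)\ne0\}.$$
2. *If $F$ is nilpotent, then $\operatorname{gldim}\Lambda<\infty$.*

*Proof.* Extend the data $\ell$-periodically to all $i\in\mathbb Z$. We build a periodic poset from two parts.

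*The poset.* The first part is $\mathcal L=\bigsqcup_{i\in\mathbb Z}P_i$. For $x\in P_i$ and $y\in P_j$, declare $x\le y$ in the following cases:

- $j=i$ and $x\le y$ in $P_i$;
- $j=i+1$ and $(x,y)\in U_i$;
- $j\ge i+2$.

This is a partial order because the $U_i$ are up-sets.

Let $Q_i=\{x^+\mid x\in P_i\}\sqcup\{y^-\mid y\in P_{i+1}\}$. Order the two copies as in $P_i$ and $P_{i+1}$, and put $x^+\le y^-$ when $(x,y)\in U'_i$. The second part is the ordinal sum
$$\mathcal H=\ \cdots<\{c_i\}<Q_i<\{c_{i+1}\}<Q_{i+1}<\cdots,$$
where the $c_i$ are new elements.

The maps $x\mapsto x^\pm$ from $\mathcal L$ to $\mathcal H$ preserve the order, and $x^-<c_i<x^+$ for $x\in P_i$. For $x\in P_i$ and $y\in P_j$ we have
$$x^+\le y^-\iff j\ge i+2,\ \text{ or }\ j=i+1\text{ and }(x,y)\in U'_i.\tag{3.2}$$
In particular, $x^+\le y^-$ implies $x<y$.

On $\mathcal P=\mathcal L\sqcup\mathcal H$ keep both orders. For $x\in\mathcal L$ and $h\in\mathcal H$ put
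$$x\le h\iff x^+\le h,\qquad h\le x\iff h\le x^-.$$
If $x\le h\le y$ with $x,y\in\mathcal L$, then $x<y$ by (3.2). If $h\le x\le h'$ with $h,h'\in\mathcal H$, then $h\le x^-<x^+\le h'$. The other mixed cases of transitivity hold because $x\mapsto x^\pm$ preserve the order. So $\mathcal P$ is a poset.

Give $P_i$ and $c_i$ level $i$, and give $Q_i$ level $i+\frac12$. The level is weakly increasing. Moreover, $x<y$ whenever the level of $y$ exceeds that of $x$ by at least $2$. Hence the shift $\tau$ by $\ell$ levels makes $\mathcal P$ a periodic poset with $n$ orbits. Choosing the representatives with levels in $[0,\ell)$ gives $0\le m_{uv}\le2$. Put $\Lambda=\Lambda(\mathcal P)$.

*The corner ring.* Apply Lemma 2.3 to the chain $\{c_i\}\subseteq\mathcal H$. The order of this chain is hereditary, and the corresponding factor ring of $\Lambda(\mathcal H)$ is $\prod_{0\le i<\ell}kQ_i$. By Lemma 2.1, $\operatorname{gldim}\Lambda(\mathcal H)<\infty$.

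*The factor ring.* Now apply Lemma 2.3 to $\mathcal H\subseteq\mathcal P$, and put $A=\Lambda/\Lambda e\Lambda$. By (3.2), the element $[x,y]$ is nonzero in $A$ exactly when $x\le y$ in some $P_i$, or $(x,y)$ lies in some $U_i\setminus U'_i$. In both cases $\pi[x,y]=[x,\tau y]$ vanishes in $A$, because $\ell\ge2$. The rule $[x,y][y,z]=[x,z]$ now shows that
$$A\cong B\ltimes M,\qquad B=\prod_{0\le i<\ell}kP_i,\qquad M=\bigoplus_{0\le i<\ell}kU_i/kU'_i.$$

*The dimensions.* For a $kP$-module $X$ we have $X\otimes_B^{\mathbf L}M^{\ell d}=F^dX$. Each further factor $M$ raises the top homological degree by at most $\operatorname{gldim}B$. Therefore
$$t_F(X)\le t(X)\le t_F(X)+\ell(1+\operatorname{gldim}B).$$
So (1) follows from Lemmas 2.1 and 2.2.

If $F^d=0$, then $M^{\ell(d+1)}=0$. Every simple $A$-module is a $B$-module, so $\operatorname{gldim}A<\infty$ by Lemma 2.2. Lemma 2.1 now gives (2). ∎

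If all $P_i$ are points and all tiles have nonzero bimodule, then $A$ is a cyclic Nakayama algebra with radical square zero.

### 3.3. The distance formula

Let $G$ be a finitely presented group, $\sigma$ an endomorphism of $G$, and $z\in G$ a central element with $z^q=1$. For a finite-dimensional representation $V$ of $G$ over $k$, put
$$\psi(V)=\sigma^*(V^z).$$
Thus $\psi(V)$ is the space of $z$-fixed vectors, on which $g$ acts as $\sigma(g)$. The functor $\psi$ is exact, since $q$ is invertible in $k$. As in [GHJ+], we unroll its functional digraph.

**Definition 3.7.** The *resolution forest* of $\psi$ has vertices $(V,i)$, where $V$ is an isomorphism class of representations and $i\in\mathbb Z$. Its edges are $(V,i)\to(\psi V,i-1)$. The vertices $(0,i)$ form a doubly infinite path, the *spine*. The *height* $\operatorname{ht}(V)$ is the distance from $(V,0)$ to the spine. Equivalently, it is the least $d$ with $\psi^dV=0$, or $\infty$ if there is none.

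Let $P$ be the face poset of a finite connected $2$-dimensional simplicial complex with fundamental group $G$, based at $p_0$. We identify representations of $G$ with local systems on $P$.

**Proposition 3.8.** *There are a tileable functor $F\colon\mathsf D(P)\to\mathsf D(P)$ and an integer $a\ge0$ such that every local system $V$ satisfies*
$$H_i(FV)\cong\begin{cases}\psi(V),& i\in\{a,a+1\},\\0,&\text{otherwise.}\end{cases}$$

*Proof.* Put $\mathcal K=\mathcal C(P^{\mathrm{op}})$. For a local system $V$ and $X\in\mathcal K$, write
$$\langle V,X\rangle=V\otimes^{\mathbf L}_{kP}C(X).$$
Let $\mathcal T$ be the Verdier quotient of the homotopy category of $\mathcal K$ by the objects annihilated by all the functors $\langle V,-\rangle$. These functors descend to $\mathcal T$.

*A diagram in $\mathcal T$.* The free diagrams $\Pi_p\in\mathcal K$ depend covariantly on $p\in P$, and $\langle V,\Pi_p\rangle=V(p)$ naturally in $p$. Hence all the maps $\Pi_p\to\Pi_{p'}$ become invertible in $\mathcal T$. The localization of $P$ at all its arrows is its fundamental groupoid. So $G$ acts on the object $\Pi=\Pi_{p_0}$ of $\mathcal T$, and this induces the given action on $\langle V,\Pi\rangle=V(p_0)$.

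The idempotent $\varepsilon=q^{-1}(1+z+\dots+z^{q-1})$ of $\Pi$ commutes with $G$. Let $Z\in\mathcal T$ be a cone of $1-\varepsilon$. The idempotent completion of $\mathcal T$ is triangulated and contains $\mathcal T$ as a full triangulated subcategory [BS]. In it we have
$$Z\cong\varepsilon\Pi\oplus\varepsilon\Pi[1].$$
Let $g\in G$ act as $\sigma(g)$ on both summands. This action on $Z$ defines, through the fundamental groupoid, an ordinary functor $\Xi\colon P\to\mathcal T$. By construction, $p\mapsto H_i\langle V,\Xi(p)\rangle$ is the local system $\psi(V)$ for $i=0,1$, and is zero for all other $i$.

*Lifting the diagram.* We construct $X\in\operatorname{Fun}(P,\mathcal K)$ whose image in $\mathcal T$ is isomorphic to $\Xi$. Suppose that $X$ and the isomorphism have been constructed on a down-set, and let $p$ be minimal outside it. Extending $X$ to $p$ amounts to choosing a morphism in $\mathcal K$ out of the homotopy colimit $L$ of $X$ over $P_{<p}$.

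The poset $P_{<p}$ has no chain with three elements. So there is a cofibre sequence
$$\bigoplus_{s<s'<p}X(s)\longrightarrow\bigoplus_{s<p}X(s)\longrightarrow L,$$
whose first map is the difference of the identity and the structure map $X(s)\to X(s')$. The morphisms $X(s)\cong\Xi(s)\to\Xi(p)$ are compatible in $\mathcal T$, so they factor through a morphism $L\to\Xi(p)$ of $\mathcal T$. Write this morphism as a fraction
$$L\longrightarrow X(p)\longleftarrow\Xi(p)$$
of morphisms in $\mathcal K$, with the second one invertible in $\mathcal T$. The first morphism extends $X$, and the second extends the isomorphism. This completes the induction.

Regard $X$ as an object of $\mathcal C(P^{\mathrm{op}}\times P)$. By Proposition 3.5, $F=-\otimes^{\mathbf L}_{kP}C(X)[a]$ is tileable for some $a\geq 0$. Since $(FV)(p)=\langle V,X(p)\rangle[a]$, it has the stated homology. ∎

**Theorem 3.9** (Distance formula). *There are a basic tiled order $\pi^2M_n(R)\subseteq\Lambda\subseteq M_n(R)$ with factor ring $kP$, and integers $\lambda\ge1$ and $\beta\ge0$, such that every nonzero local system $V$ satisfies*
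$$\lambda(\operatorname{ht}(V)-1)\le\operatorname{pdim}_\Lambda V\le\lambda(\operatorname{ht}(V)-1)+\beta.$$
*In particular, $\operatorname{pdim}_\Lambda V$ is finite exactly when $(V,0)$ lies in the component of the spine.*

*Proof.* Take $F$ from Proposition 3.8, write it as a composite of $\ell\ge2$ tiles, and take $\Lambda$ from Theorem 3.6.

Since $\psi$ is exact, the complexes whose homology modules are local systems of height at most $d$ form a triangulated subcategory of $\mathsf D(P)$. It is generated by these local systems. For $d\ge 1$, the functor $F$ therefore maps it into the subcategory for $d-1$. Hence $F^dV=0$ whenever $d\ge\operatorname{ht}(V)$.

Suppose that the homology of $Y$ consists of local systems in degrees at most $b$. The truncation triangles show that the homology of $FY$ consists of local systems in degrees at most $b+a+1$, and that $H_{b+a+1}(FY)\cong\psi(H_bY)$. So for $d<\operatorname{ht}(V)$, the top homology of $F^dV$ is $\psi^dV$, in degree $d(a+1)$.

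It follows that $t_F(V)=(\ell+a+1)(\operatorname{ht}(V)-1)$. Now apply Theorem 3.6(1). ∎

## 4. Proofs of main results

### 4.1. The finitistic dimension

By the distance formula, it suffices to find a resolution forest with vertices of arbitrarily large finite height.

Let $G$ have generators $h_1,h_2,u_1,u_2,v_1,v_2,w$ and the following relations:

- **(G1)** each of $h_1,u_1,v_1$ commutes with each of $h_2,u_2,v_2$;
- **(G2)** $w$ commutes with $h_1h_2$, with $u_2$ and with $v_1$;
- **(G3)** $wu_1w^{-1}=u_1u_2^{-1}$, $\;wv_2w^{-1}=v_1v_2$ and $\;v_1^q=1$.

In this subsection, $[x,y]=xyx^{-1}y^{-1}$ denotes the commutator. Put $h=h_1h_2$ and $z=[u_1,v_1]$.

**Lemma 4.1.** *The element $z$ is central, and $z^q=1$. There is an endomorphism $\sigma$ of $G$ that sends $u_i$ to $h^{-1}u_ih$ and fixes the other generators.*

*Proof.* The subgroups $G_i=\langle h_i,u_i,v_i\rangle$ commute with each other. Conjugating the relation $[u_1,v_2]=1$ by $w$ gives
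$$1=[u_1u_2^{-1},v_1v_2]=z\,[u_2^{-1},v_2].$$
So $z\in G_1\cap G_2$, and $z$ commutes with both subgroups. Also $wzw^{-1}=[u_1u_2^{-1},v_1]=z$. Thus $z$ is central. Raising $u_1v_1u_1^{-1}=zv_1$ to the power $q$ gives $z^q=1$.

The assignment $\sigma$ respects (G1), because $h^{-1}u_ih=h_i^{-1}u_ih_i\in G_i$. The other relations in which some $u_i$ occurs involve only $w,u_1,u_2$. On these three generators, $\sigma$ agrees with conjugation by $h$. ∎

**Proposition 4.2.** *For every $m\ge1$ there is a representation $V_m$ of $G$ with $\operatorname{ht}(V_m)=m+1$.*

*Proof.* Consider $4\times4$ matrices over the finite ring $\mathbb F_q[t]/(t^{m+1}-1)$, with rows and columns indexed by $0,1,2,3$. The matrices
$$u_i=1+E_{0i},\qquad v_i=1+E_{i3},\qquad w=1+E_{12},\qquad h_i=1+(t-1)E_{ii}$$
satisfy (G1)–(G3). So they generate a finite quotient $\bar G$ of $G$.

The image of $\sigma^j(z)=[h^{-j}u_1h^j,v_1]$ is $z_j=1+t^jE_{03}$. The elements $z_0,\dots,z_m$ are central in $\bar G$ and form a basis of a subgroup $(\mathbb Z/q)^{m+1}$. Let $\varepsilon_j\in k\bar G$ be the averaging idempotent of $\langle z_j\rangle$, and put
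$$V_m=k\bar G\,\varepsilon_0\cdots\varepsilon_{m-1}(1-\varepsilon_m)\ne0.$$
The underlying space of $\psi^dV_m$ consists of the vectors fixed by $z_0,\dots,z_{d-1}$. It is all of $V_m$ for $d\le m$, and it is zero for $d=m+1$. ∎

*Proof of Theorem A.* Apply Theorem 3.9 to $(G,\sigma,z)$. The resulting order $\Lambda$ does not depend on $m$, and $m\le\operatorname{pdim}_\Lambda V_m<\infty$ for all $m$. ∎

*Proof of Corollary B.* Take $R=k[[\pi]]$ and $\Lambda$ as above. All Cartan numbers of the basic algebra $\Lambda/\pi\Lambda$ equal $1$. The first syzygy $L$ of $V_m$ is free over $R$, so its minimal projective resolution splits over $R$. Reducing modulo $\pi$ gives a minimal projective resolution of $L/\pi L$ of the same length. These lengths are finite and unbounded. ∎

### 4.2. The global dimension

We now need a functor that is nilpotent on the whole derived category, so controlling it on local systems is no longer enough. We build a counter that replaces an arbitrary input by local systems each time it advances.

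A sequence of tiles defines a functor over every field, and the vanishing of a power of this functor is unaffected by field extension. In the computations below we may therefore assume that $k$ is algebraically closed. The tiles we choose depend only on $q$.

Let $O$ be the face poset of the boundary of a triangle. Let $L_x$ be the local system of rank one on $O$ with monodromy $x\in k^\times$. On the torus $T=O\times O$ write $L_\chi=L_x\boxtimes L_y$ for $\chi=(x,y)$. By the Künneth formula,
$$H_*(T;L_\chi)\ne0\iff\chi=(1,1).\tag{4.1}$$

The role of $\psi$ is now played by the function $\varphi(x,y)=(xy^{-1},y)$. For $j\ge0$ put
$$\mathcal V_j=\{(y^a,y)\mid y\text{ has order }q^{j+1},\ 0<a<q^{j+1}\}.$$
The edges $\chi\to\varphi(\chi)$ with $\chi\in\bigcup_j\mathcal V_j$ form a forest. Its roots $(1,y)$ lie in no $\mathcal V_j$, and $(y^a,y)$ has distance $a$ from its root.

**Lemma 4.3.** *There are a finite poset $J$ containing $T$, a tileable object $Y\in\mathsf D(J)$ and a tileable endofunctor $\gamma$ of $\mathsf D(J)$ such that*
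$$(\gamma^jY)|_T\cong\bigoplus_{\chi\in\mathcal V_j}L_\chi[2]\qquad\text{for all }j\ge0.$$

*Proof.* Let $f\colon\tilde O\to O$ be the connected $q$-fold covering. Apply Lemma 3.3 to an orientation-preserving homeomorphism $|\tilde O|\to|O|$, and follow the resulting functor by $f_!$. By (3.1), $f_!$ is induction on local systems. So we obtain a tileable functor $\rho$ with
$$\rho L_x\cong\bigoplus_{y^q=x}L_y.$$

Let $\Delta$ be a simplicial mapping cylinder of $|f|$. Let $\Delta_p$ be its part over $|O_{\le p}|$, and put $\Delta'_p=\Delta_p\cap|\tilde O|$. The relative homology is concentrated in degree $1$, where it is the kernel of $f_!k\to k$. By Lemma 3.4, the object
$$N=\bigoplus_{y^q=1,\ y\ne1}L_y[1]$$
is tileable. Note that $\rho^jN$ is the sum of the $L_y[1]$ over all $y$ of order $q^{j+1}$.

Put $O'=O\sqcup\mathrm{pt}$ and $N'=(N,k)\in\mathsf D(O')$. Define
$$\rho'(X,E)=\bigl(\rho X\oplus(E\otimes_kN),\,E\bigr).$$
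Both $N'$ and $\rho'$ are tileable by Lemma 3.2. The first component of $\rho'^jN'$ is $\bigoplus_{i=0}^j\rho^iN$. This is the sum of the $L_x[1]$ over all $x\ne1$ with $x^{q^{j+1}}=1$. Now take $J=O'\times O$, $Y=N'\boxtimes N$ and $\gamma=\rho'\boxtimes\rho$. ∎

**Proposition 4.4.** *There are a finite poset $P$ and tileable endofunctors $\mathsf W$, $\mathsf S$, $\mathsf E$ of $\mathsf D(P)$ with the following properties:*

1. *$\mathsf S\mathsf W^{j_m}\cdots\mathsf S\mathsf W^{j_1}\mathsf S=0$ whenever $j_1,\dots,j_m\le b$ and $m\ge q^{b+1}$.*
2. *$\mathsf W^j(\mathsf S\mathsf W^j)^{2^j}\ne0$ for every $j\ge0$.*
3. *$F'\mathsf EF\ne0$ for all nonzero tileable endofunctors $F,F'$.*

*Proof.* Put $P=T\times J$ and $\mathsf W=\operatorname{id}\boxtimes\gamma$.

The map $\chi\mapsto(\chi^{-1},\varphi(\chi))$ is given by Laurent monomials, so it is induced by a continuous map of tori $|T\times T|\to|T|$. Lemma 3.3 gives a tileable functor $\kappa\colon\mathsf D(T)\to\mathsf D(T\times T)$ with
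$$\kappa L_\chi\cong L_{\chi^{-1}}\boxtimes L_{\varphi(\chi)}.$$
Let $\mathsf S$ be the composite of the following tileable functors, in this order:

- restriction from $T\times J$ to $T\times T$;
- $\operatorname{id}\boxtimes\kappa$, with values in $\mathsf D(T\times T\times T)$;
- pullback along the diagonal of the first two factors;
- pushforward along the second projection $T\times T\to T$;
- the functor $-\boxtimes Y$.

Every value of $\mathsf S$ has the form $X\boxtimes Y$ with $X\in\mathsf D(T)$. For arbitrary $X\in\mathsf D(T)$, Lemma 4.3 gives $\mathsf S\mathsf W^j(X\boxtimes Y)\cong\Phi_j(X)\boxtimes Y$, where
$$\Phi_j(X)=\bigoplus_{\chi\in\mathcal V_j}C_*(T;X\otimes_kL_{\chi^{-1}})\otimes_kL_{\varphi(\chi)}[2].$$
In particular, $\Phi_j(X)$ is a direct sum of shifts of the $L_{\varphi(\chi)}$ with $\chi\in\mathcal V_j$. By (4.1), $\Phi_j(L_\chi)$ is a nonzero sum of shifts of $L_{\varphi(\chi)}$ if $\chi\in\mathcal V_j$, and is zero otherwise.

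(1) Suppose that $\Phi_{j_m}\cdots\Phi_{j_1}(X)\ne0$. Then some $\chi\in\mathcal V_{j_1}$ satisfies $\varphi^{i-1}(\chi)\in\mathcal V_{j_i}$ for $1\le i\le m$. So $m$ is at most the distance from $\chi$ to its root, which is less than $q^{b+1}$.

(2) Choose $y$ of order $q^{j+1}$ and put $\chi=(y^{2^j},y)\in\mathcal V_j$. The functor in (2) sends $L_\chi\boxtimes Y$ to a nonzero sum of shifts of $L_{(1,y)}\boxtimes\gamma^jY\ne0$.

(3) Let $P^\delta$ be the underlying discrete poset of $P$, with its maps $\iota\colon P^\delta\to P$ and $\nu\colon P^\delta\to\mathrm{pt}$. Then $\mathsf E=\iota_!\nu^*\nu_!\iota^*$ sends $X$ to $\bigl(\bigoplus_pX(p)\bigr)\otimes_kkP$. A nonzero tileable functor does not annihilate $kP$, so (3) follows. ∎

We now nest $r$ copies of this counter.

*Proof of Theorem C.* On $\mathsf D(P^r)$ put
$$F_i=\mathsf E^{\boxtimes(i-1)}\boxtimes\mathsf S\boxtimes\mathsf W^{\boxtimes(r-i)}\quad(1\le i\le r),\qquad F=\bigoplus_{i=1}^rF_i.$$
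Then $F^d$ is the direct sum of the composites $F_\omega$ over all words $\omega$ of length $d$ in the letters $1,\dots,r$. Call $\omega$ *live* if $F_\omega\ne0$. Every factor of a live word is live.

The functor $F_\omega$ is an external tensor product of $r$ coordinates. Its $l$-th coordinate is obtained from $\omega$ by substituting $\mathsf W$ for the letters less than $l$, $\mathsf S$ for the letter $l$, and $\mathsf E$ for the letters greater than $l$. By the Künneth formula, $\omega$ is live if and only if all its coordinates are nonzero.

*$F$ is nilpotent.* We show by induction that the live words in the letters $1,\dots,l$ have length at most some $b_l$, starting with $b_0=0$. In such a word, each maximal block of letters less than $l$ has length at most $b_{l-1}$. By Proposition 4.4(1), applied to the $l$-th coordinate, the letter $l$ occurs at most $q^{b_{l-1}+1}$ times. This bounds the length.

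*$F^{\operatorname{tow}(r)}$ is nonzero.* Let $\omega_0$ be the empty word. If $\omega_{l-1}$ has length $j$, put
$$\omega_l=\omega_{l-1}\,(l\,\omega_{l-1})^{2^j}.$$
Then $\omega_r$ has length at least $\operatorname{tow}(r)$. For each $l$, the word $\omega_r$ consists of copies of $\omega_l$ separated by single letters greater than $l$. Its $l$-th coordinate therefore consists of copies of $\mathsf W^j(\mathsf S\mathsf W^j)^{2^j}$ separated by $\mathsf E$. This is nonzero by parts (2) and (3) of Proposition 4.4. So $\omega_r$ is live.

*The size.* Write each of $\mathsf W,\mathsf S,\mathsf E$ as a composite of $\ell_0$ tiles between posets with at most $s$ elements. Here $\ell_0$ and $s$ are absolute constants. By the proof of Lemma 3.2, $F$ is a composite of $\ell_0+2$ tiles between posets with at most $rs^r$ elements.

Return to the residue field of $R$ and apply Theorem 3.6. We obtain a tiled order $\Lambda$ of finite global dimension, in matrices of size at most $4(\ell_0+2)rs^r$. This is at most $c^r$ for a suitable absolute constant $c$. Part (1) of that theorem, applied to the regular $kP^r$-module, gives $\operatorname{gldim}\Lambda\ge\operatorname{tow}(r)$.

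Repeating a row and the corresponding column produces Morita equivalent tiled orders of every larger size, with the same set of exponents. Hence $g_R(n)\ge\operatorname{tow}(\lfloor\log_cn\rfloor)$, which gives the last assertion. ∎

## 5. Further questions

We have made no attempt to keep the orders small, and the proof of Proposition 3.8 does not give an explicit exponent matrix.

**Question 5.1.** What is the least $n$ for which $M_n(K)$ contains a tiled order of infinite finitistic dimension?

By Example 2.4, a periodic poset made of two $\tau$-stable chains is still governed by the coresolution forests of Nakayama algebras.

**Question 5.2.** How many chains are needed for the finitistic dimension to be infinite, or for the finite global dimensions to grow faster than linearly in $n$?

Theorem C excludes every elementary bound for $g_R(n)$, but it does not determine the exact rate of growth.

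**Question 5.3.** Is $g_R(n)$ bounded by a primitive recursive function?
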